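\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S_0}
\title{THE OPTIMAL CONSTANT IN THE YAU RIGIDITY THEOREM\\ FOR MINIMAL SUBMANIFOLDS IN SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, for every codimension, the best pinching constant in Yau's rigidity theorem. Let $M$ be a compact minimal submanifold of codimension $p\ge2$ in a unit sphere, and let $m$ be the largest integer with $(m-1)(m+2)\le 2p$. If $K_M\ge\frac{m}{2(m+1)}$, then $M$ is totally geodesic or the standard embedding of $\mathbb RP^m$, $\mathbb CP^2$ or $\mathbb CP^3$. A second pinching theorem, whose constant depends on both dimension and codimension, is sharp for all real, complex, quaternionic and Cayley projective spaces. The first result extends to submanifolds with parallel mean curvature in space forms.
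\end{abstract}

\section{Introduction}

Since the work of Simons \cite{Simons} and Chern, do Carmo and Kobayashi \cite{CDK}, it has been known that a compact minimal submanifold of a sphere is rigid when its curvature is close enough to that of the sphere. In this paper $M^n$ is compact, connected and without boundary, $n\ge2$, and $K_M$ is its sectional curvature. The first theorem under a lower bound for $K_M$ is due to Yau \cite{Yau}.

\medskip\noindent
\textbf{Theorem A.} \emph{An oriented compact minimal submanifold $M^n$ of $S^{n+p}(1)$ with $K_M\ge\frac{p-1}{2p-1}$ is totally geodesic, a standard product of two spheres, or the Veronese surface in $S^4(1)$.}

\medskip
Itoh \cite{Itoh} obtained the constant $\frac{n}{2(n+1)}$, and Gu and Xu \cite{GuXu} used the DDVV inequality to lower Yau's constant to $\frac{p}{2(p+1)}$ for $p\ge3$. Together these results give the following.

\medskip\noindent
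\textbf{Theorem B.} \emph{Let $p\ge2$ and $d=\min\{n,p\}$. An oriented compact minimal submanifold $M^n$ of $S^{n+p}(1)$ with $K_M\ge\frac{d}{2(d+1)}$ is totally geodesic or a Veronese submanifold.}

\medskip
To our knowledge this is the best bound so far; see the survey \cite{LeiXu}. The recent advances \cite{GJL,Lei,LiZhao,LiuYang,XuZhao} concern upper bounds for the second fundamental form. Gu and Xu \cite[Open Problem B]{GuXu} asked for the best pinching constant. We answer the sectional curvature part of their question for constants which, like Yau's, depend only on the codimension.

The extremal examples are the standard minimal embeddings of the projective spaces $\mathbb FP^l$, $l\ge2$, where $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, or $\mathbb F=\mathbb O$ and $l=2$ (see \cite{Sakamoto}). For these,
\begin{equation}\label{models}
n=l\dim_{\mathbb R}\mathbb F,\qquad \text{codimension}=\frac{(l-1)(n+2)}2,\qquad \min K_M=\frac{l}{2(l+1)}.
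\end{equation}
We identify immersions that differ by a covering, an ambient isometry or a totally geodesic inclusion. For $p\ge2$ let $m(p)$ be the integer $m\ge2$ such that
$$\frac{(m-1)(m+2)}2\le p<\frac{m(m+3)}2 .$$

\noindent
\textbf{Theorem 1.} \emph{Let $M^n$ be a compact minimal submanifold in $S^{n+p}(1)$, $p\ge2$, and let $m=m(p)$. If
$$K_M\ge\frac{m}{2(m+1)},$$
then $M$ is totally geodesic, or the standard embedding of $\mathbb RP^m$, of $\mathbb CP^2$ (when $p=3,4$), or of $\mathbb CP^3$ (when $p=8$).}

\medskip\noindent
\textbf{Remark 1.} By (\ref{models}), $\mathbb RP^m$ lies minimally in $S^{m+p}(1)$ with $K_M\equiv\frac m{2(m+1)}$. Hence, for every $p\ge2$, this number is the least constant $\kappa$ such that $K_M>\kappa$ forces a compact minimal submanifold of codimension $p$ to be totally geodesic. It equals $\frac13,\frac38,\frac25,\frac5{12}$ for $2\le p\le4$, $5\le p\le8$, $9\le p\le13$, $14\le p\le19$ respectively. Its distance from $\frac12$ is asymptotic to $1/\sqrt{8p}$, compared with $1/(2p)$ in \cite{GuXu}. Theorem 1 improves Theorem B whenever $p\ge3$ and $n>m(p)$. For $n\le m(p)$ Itoh's constant is already optimal.

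\medskip
The constant can be lowered further if it is allowed to depend on $n$.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $M^n$ be a compact minimal submanifold in $S^{n+p}(1)$. Suppose that $n\le15$, or $2p\ge(n-3)\sqrt n$, or $(n,p)=(16,9)$. If
$$K_M\ge\frac{n+2p+2}{4(n+p+2)},$$
then $M$ is totally geodesic or the standard embedding of a projective space $\mathbb FP^l$ with $2p=(l-1)(n+2)$.}

\medskip\noindent
\textbf{Remark 2.} Every pair $(n,p)$ in (\ref{models}) is covered. Indeed, apart from $\mathbb OP^2$ we have $l\ge n/4$, so $2p\ge\frac14(n-4)(n+2)\ge(n-3)\sqrt n$ when $n\ge16$. For these pairs the constant equals $\frac l{2(l+1)}$, and it is therefore optimal for that dimension and codimension.

\medskip
Let $F^{n+p}(c)$ be the simply connected space form of curvature $c$. Theorem 1 also gives the optimal form of \cite[Theorem 2]{GuXu}.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $M^n$ be a compact submanifold in $F^{n+p}(c)$, $p\ge3$, with parallel mean curvature vector of length $H\ne0$. Suppose $c+H^2>0$ and let $m=m(p-1)$. If
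$$K_M\ge\frac{m}{2(m+1)}(c+H^2),$$
then $M$ is a totally umbilical sphere, or the standard embedding of $\mathbb RP^m$, of $\mathbb CP^2$ (when $p=4,5$), or of $\mathbb CP^3$ (when $p=9$) in a totally umbilical sphere of curvature $c+H^2$.}

\medskip
The proofs start from Yau's way of inserting $K_M$ into the Simons identity. A maximum principle then bounds the largest eigenvalue of the Gram matrix of the shape operators; working with this eigenvalue is an idea of Lu \cite{Lu}. In place of the DDVV inequality we decompose the quartic form $|h(v,v)|^2$, in the spirit of Montiel, Ros and Urbano \cite{MRU}, who proved a scalar curvature pinching theorem for Einstein minimal submanifolds. The decomposition leaves an error term, the traceless Ricci tensor. We absorb it by combining the integral formula for symmetric tensors (cf.\ \cite{BE}) with a weighted Simons identity. Weights and divergence identities of this kind are used by Ge, Jia and Li \cite{GJL} in their solution of the first gap problem for $|h|^2$. The case $p=3$, $n\ge3$ of Theorem 1 could also be deduced from their theorem and Lemma 1 below.

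\section{Notation and lemmas}

In this section $m>1$ is a real number and $M^n$ is a compact minimal submanifold of $S^{n+p}(1)$ with $K_M\ge\frac m{2(m+1)}$. \emph{We rescale the metric so that the ambient sphere has curvature $\frac{m+1}n$.} The hypothesis becomes
$$K_M\ge\frac m{2n}.$$
Latin indices are tangential and Greek indices are normal. Let $h=(h^\alpha_{ij})$ be the second fundamental form, $H_\alpha=(h^\alpha_{ij})_{n\times n}$ and $S=|h|^2$. Norms of tensors are square roots of the sums of squares of all components. The derivative $\nabla h=(h^\alpha_{ijk})$ is symmetric and traceless in $i,j,k$.

Put $\gamma=\frac{m+2}{2n}$. By the Gauss equation, the tensor
$$R'_{ijkl}=R_{ijkl}-\frac m{2n}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})
=\gamma(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+\sum_\alpha(h^\alpha_{ik}h^\alpha_{jl}-h^\alpha_{il}h^\alpha_{jk})$$
has nonnegative sectional curvature. Write $K'_{ij}=R'_{ijij}$, and let $\rho$ and $y$ be the Ricci tensor and the scalar curvature of $R'$. With
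$$B=\sum_\alpha H_\alpha^2,\qquad C=B-\frac SnI,\qquad \tau=(n-1)\gamma,$$
we have
\begin{equation}\label{rho}
\rho=\tau I-B=\frac ynI-C\ge0,\qquad S+y=n\tau=\frac{(n-1)(m+2)}2 .
\end{equation}

On the space $\cS$ of traceless symmetric $(n\times n)$-matrices define the self-adjoint operators
$$\cA E=\sum_\alpha\langle H_\alpha,E\rangle H_\alpha,\qquad
\cL E=\frac12\sum_\alpha[H_\alpha,[H_\alpha,E]],\qquad
\cD=\frac{m+2}2-\cA-\cL .$$
Then $\cA\ge0$, $\tr\cA=S$ and $\operatorname{rank}\cA\le p$. Set
$$D=\tr(\cD\cA),\qquad Z=\tr(\cA-\cA^2).$$
The Simons identity \cite{Simons,CDK} reads
\begin{equation}\label{simons1}
(\Delta h)^\alpha=(m+1-\cA-2\cL)H_\alpha=(2\cD+\cA-1)H_\alpha,
\end{equation}
and hence
\begin{equation}\label{simons2}
\tfrac12\Delta S=|\nabla h|^2+2D-Z .
\end{equation}

\noindent
\textbf{Lemma 1.} \emph{If $E=\operatorname{diag}(\lambda_1,\dots,\lambda_n)\in\cS$ in an orthonormal frame, then
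\begin{equation}\label{Dform}
\langle\cD E,E\rangle=\sum_{i<j}(\lambda_i-\lambda_j)^2K'_{ij}\ge0 .
\end{equation}
Moreover $\cA\le1$ and $\cL\le\frac n2$ everywhere on $M$. In particular $D\ge0$, $S\le p$, and
\begin{equation}\label{Z}
0\le Z\le\frac St(t-S)\le t-S\qquad\text{for every real }t\ge p .
\end{equation}}

\noindent
\textbf{Proof.} We have $K'_{ij}=\gamma+\sum_\alpha\big(h^\alpha_{ii}h^\alpha_{jj}-(h^\alpha_{ij})^2\big)$ for $i\ne j$. Multiply by $(\lambda_i-\lambda_j)^2$ and sum over $i<j$. Since $E$ and $H_\alpha$ are traceless, the three terms give $n\gamma|E|^2$, $-\langle\cA E,E\rangle$ and $-\langle\cL E,E\rangle$. This is (\ref{Dform}).

For a unit normal vector $\nu$ let $H_\nu$ be its shape operator. The largest eigenvalue of $\cA$ at a point is $\max_\nu|H_\nu|^2$. Let $\lambda$ be the maximum of $|H_\nu|^2$ over the unit normal bundle, attained at $(x_0,\nu)$. Then $\cA H_\nu=\lambda H_\nu$. Extend $\nu$ by normal parallel transport along the geodesics issuing from $x_0$, so that $\nabla^\perp\nu=0$ and $\Delta^\perp\nu=0$ at $x_0$. By (\ref{simons1}) and (\ref{Dform}), at $x_0$,
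$$0\ge\tfrac12\Delta|H_\nu|^2\ge\langle(2\cD+\cA-1)H_\nu,H_\nu\rangle\ge\lambda(\lambda-1).$$
Thus $\cA\le1$. This gives $S\le p$ and $Z\ge0$, and the rest of (\ref{Z}) follows from $\tr\cA^2\ge S^2/p$.

Finally, let $\{E_a\}$ be an orthonormal eigenbasis of $\cA$, with eigenvalues $\sigma_a\le1$. Then
$$2\langle\cL E,E\rangle=\sum_a\sigma_a|[E_a,E]|^2\le\sum_a|[E_a,E]|^2=\sum_{i<j}(\lambda_i-\lambda_j)^2=n|E|^2 .\qquad\square$$

Put $p_*=\frac12(m-1)(n+2)$. By (\ref{rho}), $p_*-S=y-\frac32(n-m)$.

\medskip\noindent
\textbf{Lemma 2.} \emph{At every point of $M$,
\begin{gather}
|C|^2\le\frac{Sy}n,\label{Cbound}\\
3Z-2D+\frac{2S(p_*-S)}{n+2}\le\frac{2n}{n+4}|C|^2,\label{main}\\
D\ge\frac{m+2}2\,y-\frac{n+4}{3n}\,y^2-\frac43|C|^2\ge y\Big(\frac{m+2}2-y\Big).\label{small}
\end{gather}
If $p\le p_*$, then also
\begin{equation}\label{theta}
Z-2D\le\theta|C|^2,\qquad\theta=\frac{2n}{(n+4)(m+2)} .
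\end{equation}}

\noindent
\textbf{Proof.} Inequality (\ref{Cbound}) says that $\langle B,\rho\rangle\ge0$, which holds because $B,\rho\ge0$. Let $G=\tr\cA^2=S-Z$ and $X=\sum_{\alpha,\beta}\tr(H_\alpha H_\beta H_\alpha H_\beta)$. Then
\begin{equation}\label{DX}
D=\frac{m+2}2S-G-|B|^2+X,\qquad |B|^2=|C|^2+\frac{S^2}n .
\end{equation}
Consider the totally symmetric tensor
$$U_{ijkl}=\frac13\sum_\alpha\big(h^\alpha_{ij}h^\alpha_{kl}+h^\alpha_{ik}h^\alpha_{jl}+h^\alpha_{il}h^\alpha_{jk}\big).$$
It satisfies $3|U|^2=G+2X$ and $\sum_kU_{ijkk}=\frac23B_{ij}$. Its pure trace part is the symmetrization of $\frac4{n+4}C\otimes I+\frac{2S}{n(n+2)}I\otimes I$. Comparing the norms of $U$ and of this orthogonal projection, we get
$$G+2X\ge\frac8{n+4}|C|^2+\frac{4S^2}{n(n+2)} .$$
Substitution in (\ref{DX}) gives
$$2D\ge(m+2)S-3G-\frac{2S^2}{n+2}-\frac{2n}{n+4}|C|^2,$$
which is (\ref{main}). If $p\le p_*$, then (\ref{Z}) with $t=p_*$ yields $\frac{2S(p_*-S)}{n+2}\ge(m-1)Z$. Hence $(m+2)Z-2D\le\frac{2n}{n+4}|C|^2$, and (\ref{theta}) follows since $D\ge0$.

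To prove (\ref{small}), compute
$$\tfrac12|R'|^2=n(n-1)\gamma^2-2\gamma S+G-X,\qquad |\rho|^2=n\tau^2-2\tau S+|B|^2 .$$
Together with (\ref{DX}) this gives
\begin{equation}\label{DR}
D=\frac{m+2}2\,y-|\rho|^2-\tfrac12|R'|^2 .
\end{equation}
For each vector $v$, the matrix $J_{ij}=\sum_{k,l}R'_{ikjl}v_kv_l$ is positive semidefinite, so $|J|^2\le(\tr J)^2$. We average this over a standard Gaussian vector $v$ (compare the similar bound for block-positive matrices in \cite{SWZ}). The mean of $\langle Ev,v\rangle^2$ is $(\tr E)^2+2|E|^2$ for symmetric $E$. By the Bianchi identity, $\frac12(R'_{ikjl}+R'_{iljk})$ has squared norm $\frac34|R'|^2$. Therefore
$$|\rho|^2+\tfrac32|R'|^2\le y^2+2|\rho|^2,$$
and (\ref{DR}) gives $D\ge\frac{m+2}2y-\frac13y^2-\frac43|\rho|^2$. As $|\rho|^2=|C|^2+y^2/n$, this is the first inequality in (\ref{small}). In every orthonormal frame $y=2\rho_{11}+2\sum_{1<i<j}K'_{ij}\ge2\rho_{11}$. So $0\le\rho\le\frac y2I$ and $|\rho|^2\le\frac12y^2$, which gives the second. $\square$

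\medskip
Let $\eta=\frac12\nabla S$. For real $q\ge1$, multiplying (\ref{simons2}) by $S^q$ and integrating gives
\begin{equation}\label{Iq}
I_q:=\int_MS^{q-1}\big(S|\nabla h|^2+2q|\eta|^2\big)=\int_MS^q(Z-2D).
\end{equation}
If $I_q=0$, then $\nabla h$ vanishes on $\{S>0\}$ and on the interior of $\{S=0\}$, hence everywhere. The next lemma bounds the traceless Ricci tensor $-C$ by $I_q$.

\medskip\noindent
\textbf{Lemma 3.} \emph{Let $\varepsilon_n=\frac13$ for $n\le7$ and $\varepsilon_n=\frac{5n-6}{15(n+2)}<\frac13$ for $n\ge8$. Then
\begin{equation}\label{P1}
\frac m2\int_M|C|^2\le\varepsilon_nI_1 .
\end{equation}
If $n\ge3$ and $q=\sqrt{n+1}-1$, then
\begin{equation}\label{P2}
\frac m2\int_MS^q|C|^2\le\frac{2\sqrt{n+1}+1}4\,\tau I_q .
\end{equation}}

\noindent
\textbf{Proof.} Put $T_{ijk}=\sum_{l,\alpha}h^\alpha_{ijl}h^\alpha_{lk}$. This tensor is symmetric in $i,j$, with $\sum_iT_{iik}=0$ and $\sum_iT_{iki}=\eta_k$. Write $T=T'+T''$, where $T'$ is the total symmetrization. The cyclic sum of $T''$ vanishes, so $\sum T''_{ijk}T''_{ikj}=-\frac12|T''|^2$. The covariant derivative of $B$ is
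$$B_{ij,k}=T_{kij}+T_{kji}=2T'_{ijk}-T''_{ijk},\qquad \dv B=\eta .$$

Consider the vector field $V_k=\sum_{i,j}(C_{ij}C_{ik,j}-C_{kj}C_{ij,i})$. In an eigenframe of $C$, with eigenvalues $c_i$, the Ricci identity gives
$$\dv V=\sum_{i,j,k}C_{ij,k}C_{ik,j}-|\dv C|^2+\sum_{i<j}(c_i-c_j)^2R_{ijij}.$$
The last sum is at least $\frac m2|C|^2$. Inserting $C_{ij,k}=B_{ij,k}-\frac2n\eta_k\delta_{ij}$, we obtain
\begin{gather}
\frac m2|C|^2\le\dv V+Q,\qquad Q=|\eta|^2+\tfrac12|T''|^2-4|T'|^2,\label{divV}\\
\langle V,\eta\rangle=\big\langle C\otimes\eta,\,2T'+\tfrac12T''\big\rangle-\langle C\eta,\eta\rangle.\label{Veta}
\end{gather}

We claim that
\begin{gather}
|\eta|^2+\tfrac32|T''|^2\le S|\nabla h|^2,\qquad |T''|^2\le\tfrac49S|\nabla h|^2,\label{T1}\\
|T'|^2\ge\frac4{3(n+2)}|\eta|^2,\qquad |T''|^2\le|T|^2\le\tau|\nabla h|^2 .\label{T2}
\end{gather}
The tensors $\eta$ and $T''$ are sums of contributions from the individual normal directions. By the triangle and Cauchy--Schwarz inequalities, it suffices to prove (\ref{T1}) for one direction, with $h_{ij}=\lambda_i\delta_{ij}$. In that case
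$$|\eta|^2\le S\sum_{i,j}h_{ijj}^2,\qquad 3|T''|^2=\sum_{i,j,k}(T_{ijk}-T_{ikj})^2=\sum_{i,j,k}(\lambda_j-\lambda_k)^2h_{ijk}^2 .$$
The first inequality in (\ref{T1}) follows from $(\lambda_j-\lambda_k)^2\le2S$ for $j\ne k$. For the second, symmetrize the last sum in $i,j,k$ and use $(\lambda_i-\lambda_j)^2+(\lambda_j-\lambda_k)^2+(\lambda_k-\lambda_i)^2\le4S$. As for (\ref{T2}), the trace of $T'$ is $\frac23\eta$, and a symmetric $3$-tensor has squared norm at least $\frac3{n+2}$ times that of its trace. The bound for $|T|^2$ follows from $B\le\tau I$. This proves the claim.

By (\ref{T1}), $Q\le\frac13(S|\nabla h|^2+2|\eta|^2)$. If $n\ge8$, then $u=\frac13-\frac{16}{5(n+2)}$ is positive and $\frac12=\frac32u+\frac{24}{5(n+2)}$. So (\ref{T1}) and (\ref{T2}) give
\begin{align*}
Q&\le\Big(1-\frac{16}{3(n+2)}\Big)|\eta|^2+u\big(S|\nabla h|^2-|\eta|^2\big)+\frac{32}{15(n+2)}S|\nabla h|^2\\
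&=\varepsilon_n\big(S|\nabla h|^2+2|\eta|^2\big).
\end{align*}
Integrating (\ref{divV}) proves (\ref{P1}).

Multiplying (\ref{divV}) by $S^q$ before integrating gives
$$\frac m2\int_MS^q|C|^2\le\int_MS^{q-1}\big(SQ-2q\langle V,\eta\rangle\big).$$
The integrand vanishes where $S=0$. Elsewhere, split $W=C\otimes\eta$ as $W'+W''$ in the same way as $T$. Then
$$-4S|T'|^2-4q\langle W',T'\rangle\le\frac{q^2}S|W'|^2,\qquad -q\langle W'',T''\rangle\le\frac S4|T''|^2+\frac{q^2}S|W''|^2 .$$
Moreover $C\le\frac ynI$ by (\ref{rho}), and $|W|^2\le\frac{Sy}n|\eta|^2$ by (\ref{Cbound}). Since $q(q+2)=n$, (\ref{Veta}) and (\ref{T2}) yield
\begin{align*}
SQ-2q\langle V,\eta\rangle&\le\tfrac34S|T''|^2+\Big(S+q(q+2)\frac yn\Big)|\eta|^2\le\tau\big(\tfrac34S|\nabla h|^2+n|\eta|^2\big)\\
&\le\tau\,\frac{n+\frac34}{2q+1}\big(S|\nabla h|^2+2q|\eta|^2\big).
\end{align*}
The last step uses $|\eta|^2\le S|\nabla h|^2$. As $(n+\frac34)/(2q+1)=\frac14(2\sqrt{n+1}+1)$, this proves (\ref{P2}). $\square$

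\medskip\noindent
\textbf{Lemma 4.} \emph{If $\nabla h=0$, then $M$ is totally geodesic or the standard embedding of some $\mathbb FP^l$ with $l\ge m$ and $(l-1)(n+2)\le2p$.}

\medskip\noindent
\textbf{Proof.} By the Gauss equation $M$ is locally symmetric, and it has rank one because $K_M>0$. Its holonomy group is therefore transitive on unit vectors. The function $|h(v,v)|$ is invariant under parallel transport, so it is constant on the unit tangent bundle. Thus the immersion is isotropic with parallel second fundamental form, that is, planar geodesic. By Sakamoto's classification \cite{Sakamoto}, a complete planar geodesic submanifold of a sphere is either totally umbilical or, up to a covering, a standard embedding of some $\mathbb FP^l$ followed by a totally umbilical inclusion. Minimality makes the umbilical immersion totally geodesic in both cases. The bounds on $l$ follow from (\ref{models}). $\square$

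\section{Proof of the theorems}

We keep the normalization of Section 2.

\medskip\noindent
\textbf{Proof of Theorem 1.} Now $m\ge2$ is an integer and $p\le\bar p:=\frac12(m^2+3m-2)$. We shall find a constant $\Theta$, depending only on $m$ and $n$, such that on $M$
\begin{equation}\label{goal}
S(Z-2D)\le\Theta|C|^2,\qquad0\le\Theta<\frac{3m}2 .
\end{equation}
Granting this, (\ref{Iq}) and (\ref{P1}) give $I_1\le\frac{2\Theta}{3m}I_1$. Hence $I_1=0$ and $\nabla h=0$. By Lemma 4, $M$ is totally geodesic or some $\mathbb FP^l$ with $l\ge m$. If $l\ge m+1$, the codimension is at least $\frac12m(m+3)>p$, so $l=m$. The codimension of $\mathbb CP^m$ is $m^2-1$, which is at most $\bar p$ only for $m=2,3$. The codimensions of $\mathbb HP^m$ and of $\mathbb OP^2$ exceed $\bar p$. This leaves the list in the theorem.

It remains to prove (\ref{goal}). When a case is split into subcases, $\Theta$ is the largest of the constants obtained. We often use $a(Z-2D)\le aZ-2D$ for $a\ge1$.

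\medskip\noindent
\emph{Case 1: $n\le m$.} By Lemma 1, $\cA+2\cL\le n+1\le m+1$. So $2D-Z=\tr\big((m+1-\cA-2\cL)\cA\big)\ge0$, and $\Theta=0$ works.

\medskip\noindent
\emph{Case 2: $n\ge m+3$ and $(m,n)\ne(2,5)$.} Here $\bar p\le p_*$. By (\ref{theta}) and $S\le\bar p$, we may take
$$\Theta=\frac{2\bar p}{m+2}<m+1\le\frac{3m}2 .$$

\noindent
\emph{Case 3: $n=m+1$.} Now $\bar p=\dim\cS-1$, so there is a unit $E\in\cS$ with $\cA E=0$. By Lemma 1,
$$\frac12=\frac{n+1}2-\frac n2\le\langle\cD E,E\rangle\le2\sum_{i<j}K'_{ij}=y .$$
We have $S+y=\frac12(n^2-1)$ and $Z\le\bar p-S=y+\frac{n-3}2$. By (\ref{small}),
$$Z-2D\le2y^2-ny+\frac{n-3}2 .$$
The right side is nonpositive for $\frac12\le y\le y_1:=\max\{\frac32,\frac{n-1}2\}$, as one checks at the endpoints.

If $y\ge y_1$, then $p_*-S=y-\frac32\ge0$ and $S/y\le n$. By (\ref{main}) and (\ref{Cbound}),
$$3(Z-2D)\le\frac{2n}{n+2}|C|^2-\frac{2n}{n+2}\Big(1-\frac3{2y}\Big)|C|^2=\frac{3n}{(n+2)y}|C|^2 .$$
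So (\ref{goal}) holds with $\Theta=\frac{n^2}{n+2}<m$.

\medskip\noindent
\emph{Case 4: $n=m+2$.} Here $n\ge4$, $\bar p=\frac12(n^2-n-4)$, and
$$S+y=\frac{n(n-1)}2,\qquad \bar p-S=y-2\ge0,\qquad p_*-S=y-3,\qquad Z\le\frac S{\bar p}(y-2)\le y-2 .$$
Put $y_1=\max\{3,\frac{5n-1}{n+4}\}$, so that $y_1=3$ for $n\le6$.

(a) Suppose $y\ge y_1$. Since $2\bar p\ge(n-3)(n+2)$ and $y-2\ge\frac{3(n-3)}{n+4}$,
$$3Z+\frac{2S(y-3)}{n+2}\ge\Big(3+(n-3)\frac{y-3}{y-2}\Big)Z\ge\frac23(n-2)Z .$$
By (\ref{main}) and $S\le\frac12(n-3)(n+2)$, we may take
$$\Theta=\frac{3n(n-3)(n+2)}{2(n+4)(n-2)} .$$
This is less than $\frac32(n-2)$, because $(n+4)(n-2)^2-n(n-3)(n+2)=n^2-6n+16>0$.

(b) Suppose $n\ge7$ and $y\le y_1$. Then $y<5$ and $2y-n+1\le\frac{2+7n-n^2}{n+4}\le\frac2{11}$. By (\ref{small}),
$$Z-2D\le y(2y-n+1)-2<0 .$$

(c) Suppose $n\in\{5,6\}$ and $2\le y\le3$. The concave function $\frac n2y-\frac{n+4}{3n}y^2$ is at least $\frac{21}{10}$ on this interval when $n=5$, and at least $\frac{34}9$ when $n=6$. Also $SZ\le S(y-2)$, which is at most $7$ and $12$ respectively. In both cases (\ref{small}) gives $SZ\le\frac{10}3(D+\frac43|C|^2)$. As $S\ge7$, we may take $\Theta=\frac{40}9<\frac92$.

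(d) Suppose $n=4$ and $u=3-y\in[0,1]$. Then $S=3+u$ and $Z\le1-u$. Inequalities (\ref{main}) and (\ref{small}) read
$$3Z\le2D+|C|^2+\tfrac13u(3+u),\qquad \tfrac23u(3-u)\le D+\tfrac43|C|^2 .$$
Adding $uZ\le u(1-u)$ to the first and then using the second, we get
$$SZ\le2D+|C|^2+\tfrac23u(3-u)\le3D+\tfrac73|C|^2 .$$
As $S\ge3$, we may take $\Theta=\frac73<3$.

\medskip\noindent
\emph{Case 5: $(m,n)=(2,5)$.} Here $\bar p=4$, $p_*=\frac72$ and $S+y=8$. Where $S\le\frac72$, (\ref{main}) gives (\ref{goal}) with $\Theta=\frac{35}{27}$.

Suppose $\frac72\le S\le4$, so that $Z\le\frac7{16}$ by (\ref{Z}). The least eigenvalue $r\ge0$ of $\rho$ satisfies $r\ge\frac45-|C|$. Let $E\in\cS$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_5$ with $\lambda_3=0$, and put $g_k=\lambda_k-\lambda_{k+1}$. Replacing $E$ by $-E$ if necessary, assume $g_2\le g_3$. Since $(\lambda_i-\lambda_j)^2\ge\sum_{i\le k<j}g_k^2$, (\ref{Dform}) gives
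$$\langle\cD E,E\rangle\ge g_1^2\rho_{11}+g_2^2\rho_{33}+g_4^2\rho_{55}\ge r(g_1^2+g_2^2+g_4^2).$$
On the other hand $\lambda_1+\lambda_2=-(\lambda_4+\lambda_5)=g_1+2g_2$, so
$$|E|^2=(g_1+2g_2)^2+\tfrac12(g_1^2+g_4^2)\le\tfrac{11}2(g_1^2+g_2^2+g_4^2).$$
The middle eigenvalue is an odd continuous function on $\cS$, so every $2$-plane in $\cS$ contains a unit element with $\lambda_3=0$. Consequently at most one eigenvalue of $\cD$ is smaller than $\frac2{11}r$. Since $\cD\ge0$ and $0\le\cA\le1$, it follows that $D\ge\frac2{11}r(S-1)\ge\frac5{11}r$. Therefore
$$Z-2D\le\frac{10}{11}|C|-\frac{51}{176}\le\frac{400}{561}|C|^2,$$
and we may take $\Theta=\frac{1600}{561}<3$.

This establishes (\ref{goal}) in all cases and proves Theorem 1. $\square$

\medskip\noindent
\textbf{Proof of Theorem 2.} Take $m=1+\frac{2p}{n+2}$. Then $p=p_*$, and the pinching constant is $\frac m{2(m+1)}$. By Lemma 4 it suffices to show that $\nabla h=0$, since the two bounds there force $l=m$.

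From (\ref{Iq}), (\ref{theta}), (\ref{P1}) and $S\le p$ we get
$$I_1\le\frac{2\theta p\,\varepsilon_n}m\,I_1=a_n\,\frac{m-1}{m(m+2)}\,I_1,\qquad a_n=\frac{2n(n+2)}{n+4}\,\varepsilon_n .$$
For $n\le15$ we have
$$a_n\le\frac{138}{19}<4+2\sqrt3\le\frac{m(m+2)}{m-1}.$$
For $(n,p)=(16,9)$ we have $m=2$ and $a_{16}=\frac{592}{75}<8=\frac{m(m+2)}{m-1}$. In both cases $I_1=0$.

Now let $n\ge16$ and $2p\ge(n-3)\sqrt n$, and take $q=\sqrt{n+1}-1$. From (\ref{Iq}), (\ref{theta}) and (\ref{P2}),
$$m\,I_q\le\frac{n-1}{n+4}\Big(\sqrt{n+1}+\frac12\Big)I_q .$$
Since $\sqrt{n+1}\le\sqrt n+\frac18$, the coefficient on the right is at most
$$\frac{n-3}{n+2}\sqrt n+\frac{10\sqrt n}{(n+2)(n+4)}+\frac58\le(m-1)+\frac19+\frac58<m .$$
Hence $I_q=0$ and $\nabla h=0$. $\square$

\medskip\noindent
\textbf{Proof of Theorem 3.} Let $\xi$ be the mean curvature vector. As $\xi$ is parallel and $K_M>0$, the shape operator in the direction $\xi$ is $H^2I$ (Yau \cite{Yau}; see \cite[Lemma 1]{GuXu}). If $x$ is the position vector of $M$ in the standard linear model of $F^{n+p}(c)$, it follows that $x+\xi/H^2$ is constant. So $M$ lies in a totally umbilical hypersurface of curvature $c+H^2$ to which $\xi$ is normal. This hypersurface is a round sphere, and $M$ is minimal in it with codimension $p-1$. After rescaling, Theorem 1 applies. $\square$

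\medskip
The best constant as a function of both $n$ and $p$ is now known for $n\le m(p)$, by Itoh's theorem, and for the pairs in (\ref{models}), by Theorem 2. We have not determined it for the remaining pairs. A positive answer to the following question would determine it whenever it is at least $\frac13$.

\medskip\noindent
\textbf{Problem.} \emph{Is every compact minimal submanifold of a unit sphere with $K_M\ge\frac13$, in any codimension, totally geodesic or a standard embedding of a projective space?}

\medskip
Theorem 1 gives a positive answer for $p\le4$. The number $\frac13$ cannot be replaced by a smaller constant independent of $n$, because the minimal immersion of $S^n$ by spherical harmonics of degree three has $K_M=\frac n{3(n+2)}$.

\end{document}
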